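\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{thdef}[theo]{Theorem-Definition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\newtheorem{ex}{Example}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\rma}{\R_{\max}}
\newcommand{\G}{\mathcal G}
\newcommand{\F}{\mathcal F}
\newcommand{\one}{\mathbf 1}

\title{A short proof of the cycle time theorem\\
for stochastic max-plus linear systems}
\author{Claude}
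\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the recursion $x_i(n+1)=\max_j(A_{ij}(n)+x_j(n))$ driven by
i.i.d.\ random matrices with entries in $\R\cup\{-\infty\}$. G.~Merlet found
a necessary and sufficient condition for the almost sure convergence of
$\frac1n x(n)$, together with a formula for the limit.

We give a short proof of his theorem under the original hypotheses. A record
time argument produces, with positive probability, an infinite path whose
average weight is nearly optimal. A zero-one law then shows that the same
growth is achieved almost surely from every relevant node. The only theorems
quoted in the proof are Kingman's subadditive ergodic theorem and L\'evy's
zero-one law.
\end{abstract}

\noindent{\bf Keywords:} law of large numbers; max-plus; cycle time; products
of random matrices; record times; zero-one law.

\medskip
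\noindent{\bf AMS-Classification:} Primary 60F15, 93C65; Secondary 60F20, 37H15.

\section{Introduction}
\subsection{Model}
Let $(A(n))_{n\in\N}$ be a stationary ergodic sequence of random $d\times d$
matrices with entries in $\rma=\R\cup\{-\infty\}$. We study the growth of the
vectors $x(n)$ given by
\[
x(0)=0,\qquad x_i(n+1)=\max_j\bigl(A_{ij}(n)+x_j(n)\bigr).
\]
Such recursions describe the dates of events in systems with synchronization,
for instance timed event graphs and certain queueing networks;
see~\cite{BCOQ}.

All products of matrices and vectors below are max-plus products:
$(AB)_{ij}=\max_k(A_{ik}+B_{kj})$ and $(Au)_i=\max_j(A_{ij}+u_j)$. The symbol
$0$ also denotes the vector of zeros, so that $(A0)_i=\max_jA_{ij}$ and
\begin{equation}\label{eq:sandwich}
(A0)_i+\min_ju_j\;\le\;(Au)_i\;\le\;(A0)_i+\max_ju_j .
\end{equation}
In particular, any other initial condition in $\R^d$ gives the same growth
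rates as $0$. A matrix is \emph{regular} if each of its rows contains a finite
entry. Regular matrices map $\R^d$ to $\R^d$, and their products are regular.

Passing to the two-sided extension of the sequence, we may assume that
$A(n)=A(0)\circ\theta^n$ for $n\in\Z$, where $\theta$ is an invertible ergodic
measure-preserving map of $(\Omega,\P)$. For $k\ge n$, write
$A(k,n)=A(k)A(k-1)\cdots A(n)$. Besides the left products $x(n)=A(n-1,0)0$, we
use the right products $y(n)=A(-1,-n)0$. Since $x(n)=y(n)\circ\theta^n$, the
vectors $x(n)$ and $y(n)$ have the same law. Moreover,
\begin{equation}\label{eq:cocycle}
x(m+n)=\bigl(A(n-1,0)\circ\theta^m\bigr)\,x(m),\qquad
y(m+n)=A(-1,-m)\,\bigl(y(n)\circ\theta^{-m}\bigr).
\end{equation}

\subsection{Law of large numbers}
The almost sure limit of $\frac1nx(n)$, if there is one, is called the
\emph{cycle time}. J.~E.~Cohen~\cite{Cohen} deduced from subadditivity that
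the largest coordinate of $\frac1nx(n)$ converges, and
J.-M.~Vincent~\cite{Vincent} treated the smallest one as well. Sufficient
conditions for the convergence of the whole vector are due to F.~Baccelli and
Z.~Liu~\cite{Baccelli,BaccelliLiu}, D.~Hong~\cite{Hong}, and T.~Bousch and
J.~Mairesse~\cite{BM}. G.~Merlet~\cite{Merlet} then settled the i.i.d.\ case
with a necessary and sufficient condition (Theorem~\ref{th:iid} below).

The only proof known to us is that of~\cite{Merlet} and of its earlier
version~\cite{MerletPre}. It imports two theorems: the multiplicative ergodic
theorem of~\cite{BM}, which gives the convergence of $\frac1ny(n)$, and the
theorem of~\cite{Baccelli,BaccelliLiu}, which computes the top exponent from
the strongly connected components of a graph. It then has three further
steps. Hong's theorem on strongly connected graphs is extended, using the
return times of a Markov chain of pattern matrices. A construction in the
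semigroup of patterns provides paths that leave a component. An induction on
the number of components assembles the pieces.

We replace the two imported theorems and the three steps by two short
arguments. The first (Lemma~\ref{lem:path}) says that, for every $\lambda$
below the top exponent, there is with positive probability an infinite path
whose first $n$ steps weigh more than $\lambda n$ for all $n\ge1$. An infinite
path ends up in a single component, so the theorem of Baccelli and Liu follows
at once. The second (Proposition~\ref{prop:right}) uses independence to turn
positive probability into probability one. It does not need strong
connectivity, so there is no induction.

Both arguments adapt classical ideas. Lemma~\ref{lem:path} is a version for
paths of the maximal ergodic theorem. Its proof by record times is in the
spirit of F.~Riesz's proof of that theorem (see~\cite{Karlsson}) and of the
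good times of A.~Karlsson and G.~Margulis~\cite[Proposition~4.2]{KM}. Related
results on a coordinate or a functional that realizes the growth rate are due
to S.~Gaubert and J.~Gunawardena~\cite{GG} in the deterministic case, and to
S.~Gou\"ezel and A.~Karlsson~\cite{GK} in the random case. Our use of L\'evy's
law is a standard device in the theory of Markov chains (see~\cite{Durrett}).
Two elementary steps follow~\cite{Merlet} and are proved again here: the
argument for necessity in Section~\ref{sec:limit}, and the passage from right
to left products in Section~\ref{sec:left}, which rests on the idea
of~\cite{Vincent}.

Section~\ref{sec:results} contains the statements and two examples.
Section~\ref{sec:proofs} proves necessity first, then sufficiency.

\section{Results}\label{sec:results}
\subsection{Theorems}
We use the following two classical results without proof.
\begin{description}
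\item[Kingman's theorem] (\cite{Kingman}, \cite[Theorem~10.1]{Walters}). Let
$T$ be an ergodic measure-preserving map of $(\Omega,\P)$. Let
$f_n:\Omega\to\rma$ be measurable, with $f_1^+$ integrable and
$f_{m+n}\le f_m+f_n\circ T^m$ for all $m,n\ge1$. Then $\frac1nf_n$ converges
almost surely to the constant $\inf_n\frac1n\E f_n\in\rma$.
\item[L\'evy's zero-one law] (see~\cite{Durrett}). If $(\F_m)$ is an
increasing sequence of $\sigma$-algebras and $U\in\sigma(\bigcup_m\F_m)$, then
$\P(U\mid\F_m)\to\one_U$ almost surely.
\end{description}

Throughout the paper, we assume that
\begin{equation}\label{eq:int}
\E\Bigl[\bigl(\max_{i,j}A_{ij}(0)\bigr)^+\Bigr]<\infty .
\end{equation}
By \eqref{eq:sandwich} and \eqref{eq:cocycle}, Kingman's theorem applies to
$\max_ix_i(n)$ with $T=\theta$, and to $\max_iy_i(n)$ with $T=\theta^{-1}$.
These two variables have the same law. This gives the following statement of
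Cohen~\cite{Cohen}, in which the matrices need not be regular.

\begin{thdef}[Maximal Lyapunov exponent]\label{def:gamma}
Both $\frac1n\max_ix_i(n)$ and $\frac1n\max_iy_i(n)$ converge almost surely to
the constant
\[
\gamma(A):=\inf_{n\ge1}\frac1n\,\E\bigl[\max_ix_i(n)\bigr]\in\rma .
\]
\end{thdef}

The condition for the existence of the cycle time involves the following
objects, taken from~\cite{Merlet}.

\begin{defi}[Graph of a random matrix]\label{def:graph}\
\begin{enumerate}
\item The graph $\G(A)$ has nodes $1,\dots,d$, and has an arc $(i,j)$ when
$\P(A_{ij}(0)\ne-\infty)>0$. We write $i\to j$ if $j$ can be reached from $i$
along zero or more arcs. A \emph{component} is a class of mutually reachable
nodes. We also use the notation $\to$ for components.
\item For a nonempty set $I$ of nodes, $A^I(n)$ is the submatrix
$(A_{ij}(n))_{i,j\in I}$. The exponent of a component $c$ is
$\gamma^{(c)}=\gamma(A^c)$. For a node $i$, we set
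\[
\chi_i=\max_{i\to c}\gamma^{(c)} .
\]
This number is the same for all nodes of a component $c$, and we then denote
it by $\chi_c$.
\item For a component $c$, we set
\[
H_c=\bigl\{\,j\ :\ c\to j\to\tilde c\ \text{ for some component $\tilde c$
with }\gamma^{(\tilde c)}=\chi_c\,\bigr\}.
\]
\end{enumerate}
\end{defi}

The matrix $A^{H_c}$ is written $A^{\{c\}}$ in~\cite{Merlet}. Merlet's
condition is:
\begin{equation}\tag{C}\label{C}
\text{for every component $c$, the matrix $A^{H_c}(0)$ is almost surely
regular.}
\end{equation}

Its necessity does not depend on independence. In the next statement, the
limit may have coordinates equal to $-\infty$.

\begin{theo}[Necessary condition; cf.\ {\cite[Theorem~2.3]{Merlet}}]\label{th:nec}
Let $(A(n))$ be a stationary ergodic sequence of almost surely regular
matrices satisfying~\eqref{eq:int}. If $\frac1nx(n)$ converges in probability,
then its limit is $\chi=(\chi_1,\dots,\chi_d)$, and \eqref{C} holds.
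\end{theo}

The hypothesis is satisfied if $\frac1nx(n)$ converges almost surely, and also
if $\frac1ny(n)$ has a deterministic limit. The main theorem is the following.

\begin{theo}[Independent case; {\cite[Theorem~2.4]{Merlet}}]\label{th:iid}
Let $(A(n))$ be an i.i.d.\ sequence of almost surely regular matrices such
that $\max\{|A_{ij}(0)|:A_{ij}(0)\neq-\infty\}$ is integrable. Then
$\frac1nx(n)$ converges almost surely if and only if \eqref{C} holds. In that
case, for every node $i$,
\[
\lim_n\frac1nx_i(n)=\max_{i\to c}\gamma^{(c)}\quad\text{a.s.}
\]
\end{theo}

\begin{rem}\label{rem:int}
The proof also covers the refinements stated after this theorem
in~\cite{Merlet}. For i.i.d.\ matrices satisfying only \eqref{eq:int} and
\eqref{C}, it shows that $\frac1ny(n)\to\chi$ almost surely. To obtain
$\frac1nx(n)\to\chi$ almost surely, it is enough to add that the vectors
$A^{H_c}(0)0$ are integrable.
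\end{rem}

\subsection{Examples}
Two small examples show the roles of independence and of Condition~\eqref{C}.
They are not used in the proofs.

\begin{ex}[Condition \eqref{C} without independence]
This example is attributed to J.~Mairesse in~\cite{MerletPre}. Let $A(n)$
alternate between
\[
\begin{pmatrix}-\infty&1\\0&-\infty\end{pmatrix}
\quad\text{and}\quad
\begin{pmatrix}-\infty&0\\0&-\infty\end{pmatrix},
\]
with $A(0)$ chosen by a fair coin. The graph is strongly connected, so
\eqref{C} holds, and $\chi=(\frac12,\frac12)$. But $\frac1ny(n)$ tends to
$(\frac12,0)$ or to $(0,\frac12)$, according to the coin. Hence $\frac1nx(n)$
does not tend to $\chi$ in probability, and by Theorem~\ref{th:nec} there is
no cycle time.
\end{ex}

\begin{ex}[Independence without Condition \eqref{C}]
Let the $A(n)$ be chosen independently and uniformly between
\[
\begin{pmatrix}-\infty&0&-\infty\\-\infty&1&-\infty\\-\infty&-\infty&0\end{pmatrix}
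\quad\text{and}\quad
\begin{pmatrix}-\infty&-\infty&0\\-\infty&1&-\infty\\-\infty&-\infty&0\end{pmatrix}.
\]
Each node is a component, and $\chi=(1,1,0)$. For $c=\{1\}$ we have
$H_c=\{1,2\}$, and the restriction of the second matrix to this set is not
regular. Accordingly, $x_1(n+1)$ equals $n$ or $0$ depending on $A(n)$, and
there is no cycle time. An earlier example of this phenomenon, due to Bousch
and Mairesse, is reproduced in~\cite{Merlet}.
\end{ex}

\section{Proofs}\label{sec:proofs}
\subsection{Necessary conditions}
In this subsection, the sequence is only assumed to be stationary and ergodic,
and to satisfy~\eqref{eq:int}.

\subsubsection{Additional notations}
After discarding an invariant null set, we may assume that $A_{ij}(n)=-\infty$
for all $n$ whenever $(i,j)$ is not an arc. For a nonempty set $I$ of nodes,
let $x^I(n)$ and $y^I(n)$ be the vectors defined like $x(n)$ and $y(n)$, but
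from the submatrices $A^I(n)$. For $i\in I$, we have
\begin{equation}\label{eq:restrict}
x_i^I(n)\le x_i(n)\quad\text{and}\quad y_i^I(n)\le y_i(n),
\quad\text{with equality if no arc leaves $I$.}
\end{equation}

A \emph{path} is any infinite sequence of nodes $\pi=(i_0,i_1,\dots)$. The
weight of its first $n$ steps is
\[
w_n(\pi)=\sum_{k=1}^nA_{i_{k-1}i_k}(-k)\in\rma .
\]
Thus $y_i(n)$ is the maximum of $w_n(\pi)$ over the paths that start at $i$.

\subsubsection{A nearly optimal path}
\begin{lem}\label{lem:path}
Let $\lambda<\gamma(A)$ be a real number. With positive probability, there is
a path $\pi$ such that $w_n(\pi)>\lambda n$ for all $n\ge1$.
\end{lem}

\begin{proof}
Subtracting $\lambda$ from all entries, we may assume that
$\lambda=0<\gamma(A)$. Let $E_n$ be the event that some path satisfies
$w_m(\pi)>0$ for all $m\in\{1,\dots,n\}$. The events $E_n$ decrease. By
compactness of $\{1,\dots,d\}^\N$, their intersection $E$ is the event in the
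statement. Set
\[
M_n=\max_ix_i(n),\qquad R_n=\max(M_0,\dots,M_n),\qquad
K=\bigl(\max_{i,j}A_{ij}(-1)\bigr)^+,
\]
so that $R_0=0$. We claim that
\begin{equation}\label{eq:record}
R_n-R_{n-1}\le(K\one_{E_n})\circ\theta^n\qquad(n\ge1).
\end{equation}
This is clear if $R_n=R_{n-1}$. Otherwise $n$ is a record time, that is,
$R_n=M_n>R_{n-1}$. Choose a path $\pi$ such that
$M_n=\sum_{k=1}^nA_{i_{k-1}i_k}(n-k)$. For $1\le m\le n$, the last $n-m$ terms
of this sum add up to at most $M_{n-m}\le R_{n-1}$. The first $m$ terms
therefore satisfy
\[
w_m(\pi)\circ\theta^n=\sum_{k=1}^mA_{i_{k-1}i_k}(n-k)\ \ge\ R_n-R_{n-1}\ >\ 0 .
\]
This shows that $\one_{E_n}\circ\theta^n=1$, and the case $m=1$ gives
$R_n-R_{n-1}\le K\circ\theta^n$. The claim is proved.

Summing \eqref{eq:record} and taking expectations, we get
\[
0<\gamma(A)\le\frac1n\E M_n\le\frac1n\E R_n
\le\frac1n\sum_{k=1}^n\E[K\one_{E_k}] .
\]
By dominated convergence, the right-hand side tends to $\E[K\one_E]$. Hence
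$\P(E)>0$.
\end{proof}

The lemma yields the theorem of Baccelli and Liu~\cite{Baccelli,BaccelliLiu},
in the following form.

\begin{coro}\label{cor:upper}
For every node $i$, almost surely,
\[
\lim_n\frac1n\max_{j:\,i\to j}x_j(n)=\lim_n\frac1n\max_{j:\,i\to j}y_j(n)=\chi_i .
\]
\end{coro}

\begin{proof}
No arc leaves the set $F=\{j:i\to j\}$. By \eqref{eq:restrict} and
Theorem-Definition~\ref{def:gamma}, both limits exist and equal $\gamma(A^F)$.
We have $\gamma(A^F)\ge\chi_i$, because $A^c$ is a submatrix of $A^F$ whenever
$i\to c$.

Conversely, let $\lambda<\gamma(A^F)$ be real. Almost surely,
$\frac1n\max_jy^c_j(n)\circ\theta^{-m}\to\gamma^{(c)}$ for every component $c$
and every $m$. By Lemma~\ref{lem:path} applied to $A^F$, we can fix an outcome
for which these limits hold and some path $\pi$ in $F$ satisfies
$w_n(\pi)>\lambda n$ for all $n\ge1$. This path has finite weights, so it
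follows arcs of $\G(A)$, and it cannot return to a component that it has left.
Hence there are a component $c\subset F$ and an integer $m\ge1$ such that
$i_k\in c$ for all $k\ge m$. Then
\[
\lambda(m+n)<w_{m+n}(\pi)\le w_m(\pi)+\max_jy_j^c(n)\circ\theta^{-m}.
\]
Dividing by $n$ and letting $n\to\infty$ gives
$\lambda\le\gamma^{(c)}\le\chi_i$. Thus $\gamma(A^F)\le\chi_i$.
\end{proof}

\subsubsection{Formula for the limit}\label{sec:limit}
\begin{proof}[Proof of Theorem~\ref{th:nec}]
Suppose that $\frac1nx(n)\to L$ in probability. Limits in this proof are taken
along subsequences on which the convergence is almost sure.

By \eqref{eq:sandwich}, \eqref{eq:cocycle} and regularity,
$|x_i(n+1)-x_i(n)\circ\theta|\le\max_j|x_j(1)|<\infty$. Hence
$L=L\circ\theta$ almost surely, and $L$ is deterministic by ergodicity. As
$y(n)$ has the law of $x(n)$, it follows that $\frac1ny(n)$ and
$\frac1ny(n)\circ\theta^{-1}$ also tend to $L$ in probability. Dividing the
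identity
$y_i(n+1)=\max_j\bigl(A_{ij}(-1)+y_j(n)\circ\theta^{-1}\bigr)$
by $n$ and passing to the limit, we obtain
\begin{equation}\label{eq:fixed}
L_i=\max\{L_j\ :\ A_{ij}(-1)\ne-\infty\}\quad\text{a.s.}
\end{equation}
In particular, $L_i\ge L_j$ for every arc $(i,j)$. Therefore
$L_i=\max_{j:\,i\to j}L_j$, which equals $\chi_i$ by
Corollary~\ref{cor:upper}.

Now let $c$ be a component. Since $c\to j$ implies $\chi_j\le\chi_c$, the
definition of $H_c$ can be rewritten as
\[
H_c=\{j\ :\ c\to j\ \text{ and }\ \chi_j=\chi_c\}.
\]
Let $i\in H_c$. By \eqref{eq:fixed}, there is almost surely a node $j$ with
$A_{ij}(-1)\neq-\infty$ and $\chi_j=\chi_i=\chi_c$. As $c\to i\to j$, this
node belongs to $H_c$. By stationarity, \eqref{C} holds.
\end{proof}

\subsection{Sufficient conditions}
We now assume that the $A(n)$ are i.i.d.\ and satisfy \eqref{eq:int} and
\eqref{C}. We fix a component $c$, and write $H=H_c$ and $B(n)=A^H(n)$. Note
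that $c\subset H$.

\subsubsection{Right products}
\begin{prop}\label{prop:right}
For every $i\in H$, we have $\liminf_n\frac1ny_i^H(n)\ge\chi_c$ almost surely.
\end{prop}

\begin{proof}
There is nothing to prove if $\chi_c=-\infty$. Otherwise, it suffices to show
that for each real $\lambda<\chi_c$ the events
\[
U_i=\Bigl\{\liminf_n\tfrac1ny_i^H(n)\ge\lambda\Bigr\},\qquad i\in H,
\]
have probability one. Let $\F_m$ be the $\sigma$-algebra generated by
$A(-1),\dots,A(-m)$. By \eqref{eq:cocycle},
\[
y_i^H(m+n)\ge B(-1,-m)_{ij}+y_j^H(n)\circ\theta^{-m}\qquad(i,j\in H).
\]
So $\omega\in U_i$ as soon as $B(-1,-m)_{ij}$ is finite and
$\theta^{-m}\omega\in U_j$. The first of these two events belongs to $\F_m$.
The second depends only on $A(-m-1),A(-m-2),\dots$, so it is independent of
$\F_m$, and its probability is $\P(U_j)$. Hence
\begin{equation}\label{eq:markov}
\P(U_i\mid\F_m)\ge\P(U_j)\quad\text{a.s.\ on the event }
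\{B(-1,-m)_{ij}\ne-\infty\}.
\end{equation}

\emph{Every $U_i$ has positive probability.} Let $i\in H$, and choose a
component $\tilde c$ with $i\to\tilde c$ and $\gamma^{(\tilde c)}=\chi_c$.
Then $\tilde c\subset H$, and Lemma~\ref{lem:path} applied to $A^{\tilde c}$
shows that $\P(U_j)>0$ for some $j\in\tilde c$. Take a chain of arcs from $i$
to $j$. Each of its nodes $k$ satisfies $c\to k\to\tilde c$, and so lies in
$H$. For each of its arcs $(k,l)$, inequality \eqref{eq:markov} with $m=1$
shows that $\P(U_l)>0$ implies $\P(U_k)>0$. Hence $\P(U_i)>0$.

\emph{Every $U_i$ has probability one.} Let $\delta=\min_{j\in H}\P(U_j)>0$.
By \eqref{C}, the product $B(-1,-m)$ is almost surely regular, so its row $i$
contains a finite entry. Thus \eqref{eq:markov} gives
$\P(U_i\mid\F_m)\ge\delta$ almost surely, for every $m\ge1$. By L\'evy's
zero-one law, $\one_{U_i}\ge\delta$ almost surely, which means that
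$\P(U_i)=1$.
\end{proof}

For $i\in c$, the proposition and \eqref{eq:restrict} give
$\liminf_n\frac1ny_i(n)\ge\chi_i$, and Corollary~\ref{cor:upper} gives
$\limsup_n\frac1ny_i(n)\le\chi_i$. As $c$ is arbitrary, $\frac1ny(n)\to\chi$
almost surely, as announced in Remark~\ref{rem:int}.

\subsubsection{Left products}\label{sec:left}
\begin{proof}[Proof of Theorem~\ref{th:iid}]
The integrability hypothesis implies \eqref{eq:int}, so \eqref{C} is necessary
by Theorem~\ref{th:nec}.

Conversely, assume \eqref{C} and keep the notations $c$, $H$ and $B$. Almost
surely, each coordinate of $B(0)0$ is a finite entry of $A(0)$, so $B(0)0$ is
integrable. By \eqref{eq:sandwich} and \eqref{eq:cocycle}, the almost surely
finite variables $f_n=-\min_{j\in H}x_j^H(n)$ satisfy
$f_{m+n}\le f_m+f_n\circ\theta^m$. By Kingman's theorem,
$\frac1n\min_{j\in H}x_j^H(n)$ converges almost surely to a constant $\beta$.
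The variable $\frac1n\min_{j\in H}y_j^H(n)$ has the same law, so it tends to
$\beta$ in probability. Proposition~\ref{prop:right} then forces
$\beta\ge\chi_c$.

For $i\in c$, we conclude from \eqref{eq:restrict} and
Corollary~\ref{cor:upper} that, almost surely,
\[
\chi_i\le\beta\le\liminf_n\frac1nx_i(n)\le\limsup_n\frac1nx_i(n)\le\chi_i .
\]
Every node belongs to some component, so $\frac1nx(n)\to\chi$ almost surely.
\end{proof}

\end{document}
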